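# Total positivity in subordinated stable semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a subordinator is totally positive of order $n$ in space-time whenever its Laplace exponent is a complete Bernstein function of $\lambda^{1/n}$, and that the index $1/n$ is optimal. This extends the solution of Karlin's problem from the stable semigroups to a convex cone of semigroups parametrized by an arbitrary measure. It gives the exact order for every finite sum of independent stable subordinators. We also characterize complete Bernstein functions by the total positivity of integrated transition functions, and we construct a family of semigroups of infinite order. The main tool is a positivity lemma based on Jucys–Murphy operators.

## 1. Introduction and statement of the results

The convolution semigroup $p_t(dx)$ of a subordinator is determined by its Laplace exponent $\varphi$:
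$$\int_{[0,\infty)}e^{-\lambda x}\,p_t(dx)=e^{-t\varphi(\lambda)},\qquad t,\lambda>0 .$$
Throughout, $\varphi(0)=0$ and $\varphi\not\equiv0$. The positive stable semigroup corresponds to $\varphi(\lambda)=\lambda^\alpha$ with $\alpha\in(0,1)$. An exponent $\chi$ is a *complete Bernstein function* if
$$\chi(v)=dv+\int_{(0,\infty)}\frac{v}{v+a}\,\sigma(da),\tag{1}$$
where $d\ge0$ and $\sigma$ is a positive measure integrating $(1+a)^{-1}$. Equivalently, the Lévy measure has a completely monotone density. This class is closed under sums and composition, and it contains the exponents of the inverse local times of recurrent one-dimensional diffusions. We refer to Chapters 6, 7 and 15 of [SSV].

A family of measures $\mu_t$ on $\mathbb R$, indexed by an ordered set, is *totally positive of order $n$* ($\mathrm{TP}_n$) if, for all $k\le n$ and $t_1<\dots<t_k$,
$$\det\big[\mu_{t_i}(dx_j)\big]_{1\le i,j\le k}\ \ge\ 0\qquad\text{on }\{x_1<\dots<x_k\}.$$
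It is $\mathrm{TP}_\infty$ if this holds for all $n$. For continuous densities and for matrices this is the usual notion [K]. It is preserved by positive weights in either variable, by vague limits, and by composition of kernels (Lemma 3.1.1 in [K]). The *order* of a family is the supremum of those $n$ for which it is $\mathrm{TP}_n$.

Karlin showed that the positive stable semigroup is $\mathrm{TP}_\infty$ exactly when $1/\alpha$ is an integer, and asked about finite orders ([K], pp. 121–122 and 390). Simon [S1, S2] answered this question:
$$\text{the semigroup with exponent }\lambda^\alpha\text{ is }\mathrm{TP}_n\iff 1/\alpha\in\mathbb N\ \text{ or }\ \alpha<1/n.\tag{2}$$
Both authors use self-similarity to turn $p_t(x)$ into a convolution kernel in logarithmic variables.

Much less is known without self-similarity. The theorem of Karlin and Proschan [KP] on convolution powers requires a Pólya frequency step density, which excludes heavy tails. Other results come from diffusions and birth-death chains ([K], pp. 43–45) or concern particular special functions, see [Sa] for a recent instance. The bell-shape conjecture of [S2] has been proved by Kwaśnicki [Kw], but it concerns a fixed time. We know of no earlier result covering even the exponent $\lambda^{1/3}+\lambda^{1/4}$.

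Our main result shows that the threshold in (2) does not depend on self-similarity.

**Theorem 1.** *Let $n\ge2$ and $\alpha\in(0,1)$. One has*
$$\text{the semigroup with exponent }\chi(\lambda^\alpha)\text{ is }\mathrm{TP}_n\text{ for every complete Bernstein function }\chi\iff\alpha\le1/n .$$
*If $1/\alpha\notin\mathbb N$, and if $d>0$ or $\chi'(0+)<\infty$, the order of this semigroup is exactly $\lfloor1/\alpha\rfloor$.*

The process in Theorem 1 is a stable subordinator run with an independent clock of exponent $\chi$. This clock need not even be $\mathrm{TP}_2$, so the result is not a consequence of the composition formula.

In analytic terms, a semigroup is $\mathrm{TP}_n$ as soon as $\varphi$ continues to the sector $\{|\arg\lambda|<n\pi\}$ of the logarithmic surface, with non-negative imaginary part on its upper half. Such exponents form a convex cone, so the corresponding subordinators can be added independently. The cone contains all distributed-order exponents $\int_{(0,1/n]}\lambda^\beta\,m(d\beta)$, and all subordinators without drift whose Lévy measure is a scale mixture of Mittag-Leffler laws of index $1/n$. Our proof of the if part does not use [S2], so it also gives a new proof of the implication $\alpha<1/n\Rightarrow\mathrm{TP}_n$ in (2).

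For sums of stable subordinators we obtain a complete answer.

**Corollary 1.** *Let $\varphi(\lambda)=\sum_{j=1}^Jc_j\lambda^{\alpha_j}$ with $J\ge2$, $c_j>0$ and $1>\alpha_1>\dots>\alpha_J>0$. For every $n\ge2$, the semigroup is $\mathrm{TP}_n$ if and only if $\alpha_1\le1/n$.*

Behind Theorem 1 lies a property of the clock itself: each integration in space gives it one more order of total positivity. This property characterizes the class (1). We use the convention $y_+^0=\mathbf 1_{\{y\ge0\}}$.

**Theorem 2.** *For a subordinator $Y$, the following are equivalent.*

(i) *The Laplace exponent of $Y$ is a complete Bernstein function.*

(ii) *For every $n\ge2$ and $c\ge0$, the kernel $(t,s)\mapsto\mathbb E\big[(s-ct-Y_t)_+^{n-2}\big]$ is $\mathrm{TP}_n$ on $(0,\infty)^2$.*

The drift cannot be left out of (ii), since the Poisson process satisfies it with $c=0$.

We finally turn to infinite order. Let $\psi(0)=0$ and let $\psi'$ be a Laguerre–Pólya function of the form
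$$\psi'(v)=C\,v^m e^{cv}\prod_l\Big(1+\frac v{b_l}\Big),\tag{3}$$
with $C>0$, $m\in\{0,1,2,\dots\}$, $c\ge0$, $b_l>0$ and $\sum 1/b_l<\infty$. Let $\varphi_0$ be the inverse of $\psi$ on $[0,\infty)$.

**Theorem 3.** (a) *The function $\varphi_0$ is a Laplace exponent, and its semigroup is $\mathrm{TP}_\infty$.*

(b) *Suppose that $\psi$ is a polynomial of degree $n\ge2$ with critical points in $[-b_*,0]$, and that the measure $\sigma$ in (1) is carried by $[b_*,\infty)$. Then the semigroup with exponent $\chi\circ\varphi_0$ is $\mathrm{TP}_n$.*

The choices $\psi(v)=v^n$, $e^v-1$ and $ve^v$ give Karlin's stable semigroups, the Gamma semigroup and the semigroup of Lambert's function. Part (a) is a continuous counterpart of a theorem of Pétréolle and Sokal [PS] on Lah triangles, and we prove it by their production matrix argument.

The other statements rest on one lemma. We write a $k\times k$ minor as a trace on a tensor power of $\mathbb C^k$, and we insert the poles of $\chi$ in increasing order of $a$. Between two poles the trace evolves through a Jucys–Murphy operator, whose spectrum is bounded below by $1-k$. This bound produces the threshold. Its scalar form underlies the Gindikin–Wallach set [FK], and positive semidefinite elements of the group algebra of the symmetric group were used by Karp and Purbhoo [KPu] to control minors in a different problem.

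Section 2 contains the proofs. Section 3 gives applications to subordinated stable processes and to local times.

## 2. Proofs

### 2.1. Proof of Theorem 1

Fix $1\le k\le n$ and $E=\mathbb C^k$, with its usual Hermitian product. We call an operator on $E^{\otimes p}$ *admissible* if it is positive semidefinite and commutes with $U^{\otimes p}$ for every $U\in\mathrm{End}(E)$. The orthogonal projection onto a $GL(E)$-stable subspace is admissible, and so is a tensor product of admissible operators. A symmetric power series in the eigenvalues of $U$ is *Schur positive* if it has non-negative coefficients on the Schur polynomials $s_\kappa(U)$, where $\kappa$ has at most $k$ parts.

We use two classical facts. The first is the orthogonal Schur–Weyl decomposition
$$E^{\otimes p}=\bigoplus_\kappa S_\kappa(E)\otimes M_\kappa ,$$
where $\kappa$ runs over the partitions of $p$ with at most $k$ parts, $S_\kappa(E)$ has character $s_\kappa$, and $M_\kappa$ is the Specht module [FH]. An admissible operator $P$ acts on each summand as $1\otimes P_\kappa$ with $P_\kappa\ge0$. Hence, for admissible $P$ and $Q$, commuting or not,
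$$\mathrm{Tr}\big[PQ\,U^{\otimes p}\big]=\sum_\kappa\mathrm{tr}(P_\kappa Q_\kappa)\,s_\kappa(U)\quad\text{is Schur positive.}\tag{4}$$

The second fact concerns the Jucys–Murphy operator $J_{p+1}=\sum_{i\le p}(i,p+1)$, a sum of transpositions of tensor factors. Its eigenvalues on a Specht module are contents (column index minus row index) of boxes of the corresponding diagram [J, M]. Since only diagrams with at most $k$ rows occur,
$$J_{p+1}\ \ge\ -(k-1)\qquad\text{on }E^{\otimes(p+1)}.\tag{5}$$
Moreover, $J_{p+1}$ commutes with all permutations of the first $p$ factors. By Schur–Weyl duality, it therefore commutes with $Q\otimes1$ for every admissible $Q$ on $E^{\otimes p}$.

Set $g_\beta(u)=u/(1-\beta u)$.

**Lemma.** *Let $\gamma_1,\dots,\gamma_{n-1}$ and $\beta_1,\dots,\beta_r$ be non-negative, with $\beta_i\le\gamma_l$ for all $i,l$. For every admissible $P$ on $E^{\otimes r}$, the series*
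$$\prod_{l=1}^{n-1}\det(1-\gamma_lU)^{-1}\times\mathrm{Tr}\big[P\;g_{\beta_1}(U)\otimes\dots\otimes g_{\beta_r}(U)\big]$$
*is Schur positive.*

*Proof.* Let $\mathcal C_m$ be the convex cone of formal series in $U$, with values in $\mathrm{End}(E^{\otimes m})$, of the form
$$\Phi(U)=\sum_{p\ge m}\mathrm{Tr}_{m+1,\dots,p}\big[Q_p\,U^{\otimes p}\big],$$
where each $Q_p$ is admissible and the partial trace is taken over the last $p-m$ factors. We need three properties.

(A) *Every Schur positive series belongs to $\mathcal C_0$. If $\Phi\in\mathcal C_m$ and $P$ is admissible on $E^{\otimes m}$, then $\mathrm{Tr}[P\Phi]$ is Schur positive.* The first claim follows by projecting onto one copy of $S_\kappa(E)$. The second is (4) applied to $P\otimes1$ and $Q_p$.

(B) *If $\Phi\in\mathcal C_m$, then $\Phi\otimes U\in\mathcal C_{m+1}$.* Indeed, it suffices to insert an identity factor into each $Q_p$ in position $m+1$.

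(C) *For $\varepsilon\ge0$, the cone $\mathcal C_m$ is preserved by*
$$(R_\varepsilon\Phi)(U)=\det(1-\varepsilon U)^{-(n-1)}\,\Phi\big(g_\varepsilon(U)\big).$$
To prove this, observe that
$$g_c\circ g_\varepsilon=g_{c+\varepsilon},\qquad(1-\varepsilon U)\big(1-c\,g_\varepsilon(U)\big)=1-(c+\varepsilon)U.\tag{6}$$
Thus $R_\varepsilon$ is a one-parameter group, with generator
$$(D\Phi)(U)=(n-1)\,\mathrm{tr}(U)\,\Phi(U)+\frac{d}{dh}\Big|_{h=0}\Phi(U+hU^2).$$
Since $D$ raises the degree by one, $R_\varepsilon=\sum_{q\ge0}\varepsilon^qD^q/q!$, the sum being finite in each degree. It is therefore enough to show that $D$ preserves $\mathcal C_m$.

The partial trace of $(i,p+1)\,U^{\otimes(p+1)}$ over the last factor is $U^{\otimes p}$ with its $i$-th factor replaced by $U^2$. Consequently,
$$D\,\mathrm{Tr}_{m+1,\dots,p}\big[Q\,U^{\otimes p}\big]=\mathrm{Tr}_{m+1,\dots,p+1}\big[(Q\otimes1)\,(n-1+J_{p+1})\,U^{\otimes(p+1)}\big].$$
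By (5) and $k\le n$, the operator $n-1+J_{p+1}$ is admissible. It commutes with $Q\otimes1$, so their product is admissible. This proves (C).

The case $r=0$ of the Lemma is Cauchy's identity. For $r\ge1$, permute the factors and conjugate $P$ so that $\beta_1\ge\dots\ge\beta_r$, and set $\beta_{r+1}=0$. By Cauchy's identity and (A),
$$\Phi_0=\prod_{l=1}^{n-1}\det\big(1-(\gamma_l-\beta_1)U\big)^{-1}\ \in\ \mathcal C_0 .$$
Define $\Phi_i=R_{\beta_i-\beta_{i+1}}(\Phi_{i-1}\otimes U)$ for $i=1,\dots,r$. By (B) and (C), we have $\Phi_r\in\mathcal C_r$. By (6),
$$\Phi_r=\prod_{l=1}^{n-1}\det(1-\gamma_lU)^{-1}\times g_{\beta_1}(U)\otimes\dots\otimes g_{\beta_r}(U).$$
We conclude by (A). $\square$

The Lemma yields a discrete form of our results.

**Proposition 1.** *Let $f=\sum_i\sigma_ig_{\beta_i}$ be a finite sum with $\sigma_i>0$, and let $A(u)=\prod_{l=1}^{n-1}(1-\gamma_lu)^{-1}$, where $0\le\beta_i\le\gamma_l$ for all $i,l$. Then the arrays*
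$$C(j,N)=[u^N]\,A(u)f(u)^j,\qquad\widetilde C(j,N)=[u^N]\,A(u)\,u^2f'(u)\,f(u)^j\qquad(j,N\ge0)$$
*are $\mathrm{TP}_n$.*

*Proof.* Fix $k\le n$ and rows $j_1<\dots<j_k$. Let $F_1,\dots,F_k$ be the generating functions of these rows, and put $U=\mathrm{diag}(u_1,\dots,u_k)$. By the Cauchy–Binet formula, the $k\times k$ minors on these rows are the Schur coefficients of
$$\Psi(U)=\frac{\det[F_i(u_a)]}{\det[u_a^{i-1}]}.$$
For the array $C$, setting $\kappa=(j_k-k+1,\dots,j_2-1,j_1)$, we have
$$\Psi(U)=\prod_aA(u_a)\times s_\kappa(f(U))\times\prod_{a<b}\frac{f(u_a)-f(u_b)}{u_a-u_b}.$$
For $\widetilde C$ there is an additional factor $\prod_au_a^2f'(u_a)$.

Introduce the operator
$$T=\sum_i\sigma_i\,g_{\beta_i}(U)\otimes g_{\beta_i}(U)$$
on $E\otimes E$. The vector $e_a\otimes e_b$ is an eigenvector of $T$, with eigenvalue
$$u_au_b\,\frac{f(u_a)-f(u_b)}{u_a-u_b}\quad\text{if }a\ne b,\qquad u_a^2f'(u_a)\quad\text{if }a=b .$$
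Therefore
$$(\det U)^{k-1}\,\Psi(U)=\prod_{l=1}^{n-1}\det(1-\gamma_lU)^{-1}\times s_\kappa(f(U))\times\det\big(T|_W\big),\tag{7}$$
where $W=\Lambda^2E$ for $C$ and $W=\mathrm{Sym}^2E$ for $\widetilde C$.

Set $M=\dim W$. Let $P_1$ be the orthogonal projection of $E^{\otimes|\kappa|}$ onto a copy of $S_\kappa(E)$, and let $P_2$ be that of $(E\otimes E)^{\otimes M}$ onto the line $\Lambda^MW$. Both are admissible, and
$$s_\kappa(f(U))\,\det\big(T|_W\big)=\mathrm{Tr}\big[(P_1\otimes P_2)\;f(U)^{\otimes|\kappa|}\otimes T^{\otimes M}\big].$$
Expanding the tensor powers in the weights $\sigma_i$, we see that (7) is a non-negative combination of series covered by the Lemma. It is hence Schur positive. Multiplication by $\det U$ only adds a full column to each partition, so $\Psi$ is Schur positive too. $\square$

We can now prove the if part of Theorem 1. When $\alpha\le1/n$, the function $v\mapsto\chi(v^{n\alpha})$ is a complete Bernstein function. We may therefore assume $\alpha=1/n$.

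Suppose first that $d=0$ and that $\sigma$ has finite support, so that
$$\chi(v)=\chi(\infty)-\sum_i\frac{\sigma_i}{v+a_i},\qquad\sigma_i,a_i>0 .$$
Choose $b\ge\max a_i$ and set
$$u=\frac1{v+b},\qquad\beta_i=b-a_i,\qquad\gamma_1=\dots=\gamma_{n-1}=b .$$
In the notation of Proposition 1,
$$\chi(v)=\chi(\infty)-f(u),\qquad\chi'(v)=u^2f'(u),\qquad v^{1-n}=u^{n-1}A(u).\tag{8}$$
Expand $e^{tf(u)}$ and invert term by term, all terms being non-negative. This shows that $v^{1-n}\chi'(v)e^{-t\chi(v)}$ is the Laplace transform of
$$\rho_t(s)=e^{-t\chi(\infty)-bs}\sum_{j,N\ge0}\frac{t^j}{j!}\;\widetilde C(j,N)\;\frac{s^{N+n-2}}{(N+n-2)!}.\tag{9}$$
The kernels $t^j$ and $s^N$ are $\mathrm{TP}_\infty$, so $\rho_t(s)$ is $\mathrm{TP}_n$ by Proposition 1.

Let $q_s(dx)$ be the stable semigroup of index $1/n$. It is $\mathrm{TP}_\infty$ by Karlin's theorem, or by Theorem 3(a). With $v=\lambda^{1/n}$ we have
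$$-\frac{d}{d\lambda}\,e^{-t\chi(\lambda^{1/n})}=\frac tn\,v^{1-n}\chi'(v)\,e^{-t\chi(v)},$$
which means that
$$x\,p_t(dx)=\frac tn\int_0^\infty\rho_t(s)\,q_s(dx)\,ds.\tag{10}$$
Hence $p_t$ is $\mathrm{TP}_n$ on $(0,\infty)$.

Every function (1) is a pointwise limit of finite sums of the above type, the drift being the limit of $da\,v/(v+a)$ as $a\to\infty$. The semigroups then converge weakly, and the conclusion on $(0,\infty)$ holds for every $\chi$. If $d>0$, there is no mass at zero. Replacing $\chi(v)$ by $\chi(v)+\varepsilon v$ and letting $\varepsilon\to0$ gives the conclusion on $[0,\infty)$ in all cases.

For the only if part, suppose $\alpha>1/n$. Choose $\beta\in(1/n,\alpha]$ with $1/\beta\notin\mathbb N$, take $\chi(v)=v^{\beta/\alpha}$, and apply (2).

Finally, rescaling space and time turns the exponent into $c\,\chi(\lambda^\alpha/c)$ without changing the order. This exponent tends to $d\lambda^\alpha$ as $c\to0$, and to $\chi'(0+)\lambda^\alpha$ as $c\to\infty$. If one of these limits is finite and non-zero and if $1/\alpha\notin\mathbb N$, then (2) bounds the order by $\lfloor1/\alpha\rfloor$. The if part gives the reverse inequality. $\square$

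**Remark 1.** The inequality $\beta_i\le\gamma_l$ says that the pole of $v^{1-n}$ is met before those of $\chi$. The same $n-1$ integrations then suffice for all the poles of $\chi$, however many there are, because (C) can be applied repeatedly with the same exponent.

### 2.2. Proof of Corollary 1

Set $\alpha=\alpha_1$. The if part is Theorem 1 with $\chi(v)=\sum c_jv^{\alpha_j/\alpha}$. It remains to show that the semigroup is not $\mathrm{TP}_K$ for $K=\lfloor1/\alpha\rfloor+1$.

Laplace inversion on a Hankel contour shows that the density $p_t(x)$ is entire in $t$, with
$$p_t(x)=\sum_{k\ge1}\frac{t^k}{k!}\,\nu_k(x).$$
Here $\nu_k$ is obtained by expanding $(-\varphi)^k$ and replacing each $\lambda^\theta$ by $x^{-1-\theta}/\Gamma(-\theta)$. If the semigroup were $\mathrm{TP}_K$, letting the times tend to zero and the space variables coalesce would show that the Wronskian $\mathcal W(\nu_1,\dots,\nu_K)$ is non-negative.

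As $x\to0$, the leading term of $\nu_k$ is a positive multiple of
$$(-1)^k\,\frac{x^{-1-\theta_k}}{\Gamma(-\theta_k)},\qquad\theta_k=\begin{cases}k\alpha&\text{if }k\alpha\ne1,\\(k-1)\alpha+\alpha_2&\text{if }k\alpha=1.\end{cases}$$
We have $0<\theta_1<\dots<\theta_{K-1}<1<\theta_K<2$. Since each $\nu_k$ is a finite sum of powers, the Wronskian has, near zero, the sign of
$$\prod_{k=1}^K\frac{(-1)^k}{\Gamma(-\theta_k)}\times\prod_{k<l}(\theta_k-\theta_l).$$
This is the sign of $\prod_k\big(-\Gamma(-\theta_k)\big)$. All factors of this product are positive except the last one, which is a contradiction. $\square$

### 2.3. Proof of Theorem 2

Assume (i). Adding a drift preserves (1), so we may take $c=0$. The kernel in (ii) has Laplace transform $(n-2)!\,v^{1-n}e^{-t\chi(v)}$ in the variable $s$. When $\chi$ is a finite sum, (8) shows that it is given, up to a constant, by (9) with $C$ in place of $\widetilde C$. It is therefore $\mathrm{TP}_n$ by Proposition 1. The general case follows by approximation, and the determinantal inequalities hold at every point by right-continuity in $s$.

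Assume now (ii). Let $d$ be the drift of $Y$ and $\bar\nu$ the tail of its Lévy measure. Fix $n\ge3$ and set $h(y)=y_+^{n-2}$. Taking $c=1/\varepsilon$ and rescaling time, we see that
$$K_\varepsilon(t,s)=\mathbb E\big[h(s-t-Y_{\varepsilon t})\big]$$
is $\mathrm{TP}_n$ for every $\varepsilon>0$. For $0<t<s$, the formula for the generator of $Y$ gives
$$K_\varepsilon(t,s)=(s-t)^{n-2}-\varepsilon\,t\,G(s-t)+o(\varepsilon),\qquad G(y)=d\,h'(y)+\int_0^yh'(y-z)\,\bar\nu(z)\,dz .$$
The function $G$ is continuous on $(0,\infty)$, and $G^{(n-2)}=(n-2)!\,\bar\nu$ there in the sense of distributions.

Take $0<t_1<\dots<t_n<s_1<\dots<s_n$. By the binomial formula, the matrix $[(s_j-t_i)^{n-2}]$ has rank $n-1$, and each of its minors of order $n-1$ is a positive constant times a product of two Vandermonde determinants. Its left and right kernels are spanned by the coefficients of the divided differences $[t_1,\dots,t_n]$ and $[s_1,\dots,s_n]$. Its cofactor matrix is thus a positive multiple of the tensor product of these two vectors. It follows that
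$$\det\big[K_\varepsilon(t_i,s_j)\big]=-\varepsilon\,C_0\,[t_1,\dots,t_n]\,[s_1,\dots,s_n]\big(t\,G(s-t)\big)+o(\varepsilon),\qquad C_0>0 .$$
Hence $-\partial_t^{n-1}\partial_s^{n-1}\big(t\,G(s-t)\big)$ is a non-negative distribution on $\{0<t<s\}$. With $y=s-t$, this reads
$$(-1)^n\,t\,\bar\nu^{(n)}(y)+(n-1)(-1)^{n-1}\bar\nu^{(n-1)}(y)\ \ge\ 0,\qquad t,y>0 .$$
Letting $t\to0$ yields $(-1)^{n-1}\bar\nu^{(n-1)}\ge0$ for every $n\ge3$. Since $\bar\nu$ is also non-negative and non-increasing, it is completely monotone. This is (i). $\square$

### 2.4. Proof of Theorem 3

(a) By (3), the function $1/\psi'$ is the Laplace transform of a measure $\mu$ on $[0,\infty)$. The equation $\varphi_0'=1/\psi'(\varphi_0)$ gives
$$-\partial_\lambda e^{-t\varphi_0(\lambda)}=t\int e^{-(t+s)\varphi_0(\lambda)}\,\mu(ds).$$
The functions $M_N(t)=(-\partial_\lambda)^Ne^{-t\varphi_0(\lambda)}$ therefore satisfy
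$$M_{N+1}(t)=t\int M_N(t+s)\,\mu(ds).\tag{11}$$
In particular they are non-negative, so $\varphi_0$ is the Laplace exponent of a semigroup $q_t$.

Fix $\lambda>0$, put $z=\varphi_0(\lambda)$, and write $M_N(t)=e^{-tz}\sum_jB(N,j)\,t^j/j!$. The row $B(0,\cdot)$ is $(1,0,0,\dots)$, and (11) becomes
$$B(N+1,0)=0,\qquad B(N+1,j+1)=(j+1)\sum_{i\ge j}B(N,i)\,w_{i-j},$$
where
$$\sum_{i\ge0}w_iy^i=\frac1{\psi'(z-y)}=\frac{e^{cy}}{\psi'(z)}\Big(1-\frac yz\Big)^{-m}\prod_l\Big(1-\frac y{z+b_l}\Big)^{-1}.$$
The Toeplitz matrix $[w_{i-j}]$ is $\mathrm{TP}_\infty$, being a limit of products of Toeplitz matrices of geometric sequences.

Thus rows $1,\dots,N+1$ of $B$ are obtained from rows $0,\dots,N$ through multiplication by a $\mathrm{TP}_\infty$ matrix. Adjoining the row $(1,0,0,\dots)$ on top preserves total positivity. By induction $B$ is $\mathrm{TP}_\infty$, and so is the kernel $M_N(t)$.

Finally, $\lambda^NM_N(t)/N!$ is the probability that a Poisson variable with random mean $\lambda X_t$ equals $N$, where $X_t$ has law $q_t$. Hence the $\mathrm{TP}_\infty$ family
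$$\sum_{N\ge0}\frac{\lambda^NM_N(t)}{N!}\,\delta_{N/\lambda}$$
converges weakly to $q_t$ as $\lambda\to\infty$. This proves (a).

(b) Write $\psi'(v)=C_1\prod_{l=1}^{n-1}(v+c_l)$ with $0\le c_l\le b_*$. As in Section 2.1, we may assume that $\chi$ is a finite sum, now with all $a_i\ge b_*$. Keep the same $u$ and $\beta_i$, and take $\gamma_l=b-c_l$. Then $\beta_i\le\gamma_l$ and $C_1/\psi'(v)=u^{n-1}A(u)$. By Proposition 1, the function $C_1\chi'(v)e^{-t\chi(v)}/\psi'(v)$ is the Laplace transform of a $\mathrm{TP}_n$ kernel of the form (9). Identity (10) holds with $t/C_1$ in place of $t/n$ and with the semigroup $q_s$ of Part (a). We conclude as before. $\square$

**Remark 2.** Theorems 1 and 3 do not describe all totally positive convolution semigroups. The Poisson semigroup, for instance, is $\mathrm{TP}_\infty$ and is covered by neither.

## 3. Applications to subordinated processes

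In this section, $\chi$ is a complete Bernstein function and $Y$ is the associated subordinator.

### 3.1. Heat kernels

The results of [S2] on isotropic and real stable semigroups extend as follows.

**Proposition 2.** (a) *If $\alpha\le1/n$, the heat kernel of $\chi((-\Delta)^\alpha)$ on $\mathbb R^q$ is $\mathrm{TP}_n$ in $(t,r)\in(0,\infty)^2$, where $r$ is the distance to the origin. In each dimension $q$, the bound $1/n$ is optimal.*

(b) *Let $X$ be a strictly stable process on $\mathbb R$ with index $\alpha$ and positivity parameter $\rho\in(0,1)$, independent of $Y$. Assume that $\alpha\rho\le1/n$, and that $\rho\le1/n$ or $1/\rho\in\mathbb N$. Then the laws of $X_{Y_t}$, restricted to $(0,\infty)$, are $\mathrm{TP}_n$.*

*Proof.* The kernel in (a) is
$$\int_{(0,\infty)}(4\pi x)^{-q/2}\,e^{-r^2/4x}\,p_t(dx),$$
where $p_t$ has exponent $\chi(\lambda^\alpha)$. Since $e^{-r^2/4x}$ is $\mathrm{TP}_\infty$ in $(x,r)$, Theorem 1 applies. Corollary 2 of [S2] states that the heat kernel of $(-\Delta)^\beta$ is not $\mathrm{TP}_n$ when $\beta>1/n$ and $1/\beta\notin\mathbb N$. Taking $\chi(v)=v^{\beta/\alpha}$ shows optimality.

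For (b), let $Z_\beta$ have Laplace transform $e^{-\lambda^\beta}$. By Formula (3.3.16) in [Z], the variable $X_1$ conditioned to be positive is distributed, up to a scale factor, as the independent quotient $(Z_{\alpha\rho}/Z_\rho)^\rho$. By self-similarity, the restricted law of $X_{Y_t}$ is, up to the same scale factor, $\rho$ times that of $(S_t/Z_\rho)^\rho$. Here $S$ is independent of $Z_\rho$ and has exponent $\chi(\lambda^{\alpha\rho})$. The semigroup of $S$ is $\mathrm{TP}_n$ by Theorem 1. The kernel sending $y$ to the law of $y/Z_\rho$ is $\mathrm{TP}_n$ by (2) and self-similarity. It remains to compose them. $\square$

### 3.2. Monotone likelihood and local times

For $n=2$, Theorem 1 says that $p_t(x)/p_s(x)$ is non-decreasing in $x$ for $s<t$, whenever the exponent is $\chi(\sqrt\lambda)$. By Proposition 2, the same holds in the radial variable for every isotropic Lévy process with characteristic exponent $\chi(|\xi|)$. The monotone likelihood ratio property, obtained in [S2] for stable subordinators of index at most $1/2$ and for symmetric stable processes of index at most $1$, thus survives every time change with completely monotone jumps.

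Our last statement involves no stable process.

**Proposition 3.** *Let $L$ be the local time at the starting point of a recurrent one-dimensional diffusion. Let $n\ge3$, and let $\mathbf B$ be an independent Beta variable with parameters $(1,n-2)$. Then $\mathbb P[L_{s\mathbf B}>t]$ is $\mathrm{TP}_n$ in $(t,s)\in(0,\infty)^2$.*

*Proof.* The right-continuous inverse $Y$ of $L$ has a complete Bernstein exponent, by Chapter 15 of [SSV]. Moreover,
$$\mathbb P[L_{s\mathbf B}>t]=\mathbb P[Y_t<s\mathbf B]=s^{2-n}\,\mathbb E\big[(s-Y_t)_+^{n-2}\big].$$
The result follows from Theorem 2. $\square$
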